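\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathsf G}

\begin{document}

\title[Orbital Stability of Energy Maximizers]{Orbital Stability of Energy Maximizers for the Incompressible Euler Equation on a Rectangular Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximizers of the kinetic energy in a rearrangement class form a stable set for the two-dimensional Euler equation. Stability of one maximizer up to translations requires information on the structure of this set, which on a torus has been obtained for the first Laplacian eigenstates. We prove that on every rectangular or square torus the set consists of at most two translational orbits in two general situations: (i) the class contains a regular maximizer, at fixed energy, of an arbitrary concave entropy; (ii) the distribution of vorticity is generic. All these states are therefore orbitally stable in $L^p$, $1<p<\infty$, with no restriction on their amplitude. They include the entropy maximizers of the Joyce--Montgomery theory and of the Miller--Robert--Sommeria theory with finitely many levels. The proof rests on a uniqueness theorem: for nondecreasing $F$, a solution of $-\Delta\psi=F(\psi)$ that is even and strictly monotone in both variables is determined by its four critical values.
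\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Energy maximizers on a flat 2-torus}

Fix $\ell_1,\ell_2>0$ and set
\[
\T=\R^2/(2\ell_1\mathbb Z\times2\ell_2\mathbb Z),\qquad Q=[0,\ell_1]\times[0,\ell_2],\qquad I=(0,|\T|).
\]
Points are written $z=(x,y)$. We fix $1<p<\infty$, and $\mathring L^q(\T)$ stands for the functions in $L^q(\T)$ with zero mean. An ideal fluid on $\T$ with zero mean velocity obeys
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0,\qquad \nabla^\perp=(\partial_y,-\partial_x),
\end{equation}
where $\psi=\G\omega$ is the mean-zero solution of $-\Delta\psi=\omega$. Smooth solutions conserve the kinetic energy
\[
E(\omega)=\frac12\int_\T\omega\,\G\omega
\]
and the nonincreasing rearrangement $\omega^*:I\to\R$ of the vorticity. We call $\omega^*$ the \emph{profile} of $\omega$. The possible profiles form the complete metric space
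\[
\mathcal A_p=\Big\{a\in L^p(I)\Bigm| a\text{ is nonincreasing},\ \int_Ia=0\Big\}.
\]
For $a\in\mathcal A_p$ put
\[
\mathcal R_a=\{\omega\mid\omega^*=a\},\qquad V(a)=\sup_{\mathcal R_a}E,\qquad \mathcal M_a=\{\omega\in\mathcal R_a\mid E(\omega)=V(a)\}.
\]
We write $\mathcal O_\omega$ for the set of translates of $\omega$, and use the following notion of stability from \cite{W}.

\begin{definition}\label{defstab}
A map $\zeta\in C(\R;\mathring L^p(\T))$ is \emph{admissible} if $E(\zeta(t))$ and $\zeta(t)^*$ do not depend on $t$. A state $\bar\omega$ is \emph{orbitally stable in $L^p$} if for each $\varepsilon>0$ there is $\delta>0$ such that every admissible map satisfies
\[
\|\zeta(0)-\bar\omega\|_{L^p}<\delta\quad\Longrightarrow\quad
\operatorname{dist}_{L^p}(\zeta(t),\mathcal O_{\bar\omega})<\varepsilon\quad\forall\,t\in\R.
\]
\end{definition}

Smooth solutions and Yudovich solutions of \eqref{euler} are admissible maps.

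Kelvin \cite{K} proposed that a flow of maximal energy among the rearrangements of its vorticity should be stable. Arnold \cite{A} and Burton \cite{B1,B2} turned this idea into theorems. The variational argument shows that the \emph{set} $\mathcal M_a$ is stable. To pass to one element of $\mathcal M_a$, one has to exclude that it lies on a continuum of maximizers that are not translates of each other.

On a torus this has been done for the first eigenfunctions of the Laplacian. Following work of Wirosoetisno and Shepherd \cite{WS}, their orbital stability was proved by Wang and Zuo \cite{WZ} for rectangular and square tori, and by Wang \cite{W} for all flat tori. Quantitative versions are due to Elgindi \cite{E} and to Wang, Wang and Zhu \cite{WWZ}. All these proofs use that the maximizers lie in an explicit finite-dimensional space, on which Casimirs can be computed. For a general profile no such space is available. In bounded planar domains, Cao, Wang and Wang \cite{CWW} recently obtained a finiteness theorem for energy-maximizing vortex patches.

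\subsection{Entropy maximizers}

The first eigenstates minimize the enstrophy at fixed energy. The states predicted by the statistical theories of two-dimensional turbulence solve problems of the same kind, but with a nonlinear relation between $\omega$ and $\psi$.

\begin{definition}\label{defent}
An \emph{entropy} is a concave functional $S:\mathring L^\infty(\T)\to[-\infty,\infty)$ such that $S(\omega)$ depends only on $\omega^*$ and $S(\omega)<S(0)$ for all $\omega\ne0$. A state $\bar\omega\neq0$ with $S(\bar\omega)>-\infty$ is an \emph{equilibrium} if
\[
S(\omega)\le S(\bar\omega)\qquad\text{whenever }E(\omega)=E(\bar\omega).
\]
The equilibrium is \emph{regular} if there are a continuous function $h$ on $J=[\operatorname{ess\,inf}\bar\omega,\operatorname{ess\,sup}\bar\omega]$ and a constant $c>0$ such that $h(t)-h(s)\ge c(t-s)$ for $s<t$ in $J$, and
\begin{equation}\label{reg}
\frac{d}{dt}\Big|_{t=0}S(\omega+t\eta)=-\int_\T h(\omega)\eta\qquad\forall\,\omega\in\mathcal R_{\bar\omega^*},\ \eta\in\mathring L^\infty(\T).
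\end{equation}
\end{definition}

Regularity is a first-order condition. It involves no assumption on the second variation at $\bar\omega$.

\begin{example}[Casimirs]\label{ex1}
Let $S(\omega)=-\int_\T f(\omega)$ with $f:\R\to(-\infty,\infty]$ convex. If $f$ is $C^2$ with $f''>0$ on a neighborhood of $J$, then \eqref{reg} holds with $h=f'$. For $f(s)=s^2$ the equilibria are the nonzero first eigenstates.
\end{example}

\begin{example}[Joyce--Montgomery \cite{JM}]\label{ex2}
Let $S(\omega)$ be the supremum of
\[
-\int_\T(n_+\log n_++n_-\log n_-)
\]
over all probability densities $n_\pm$ with $n_+-n_-=\omega$. The equilibria of this theory are Gibbs states $n_\pm=e^{\pm\beta\psi}/Z_\pm$ and solve the sinh-Poisson equation. Solutions of this equation describe the late stage of decaying turbulence in a periodic box \cite{MMS}. Their stability has been examined numerically in \cite{GC}.
\end{example}

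\begin{example}[Miller--Robert--Sommeria \cite{Mi,RS}]\label{ex3}
Fix levels $\sigma_1<\dots<\sigma_n$, $n\ge2$, and areas $\gamma_i>0$ with $\sum\gamma_i=|\T|$ and $\sum\sigma_i\gamma_i=0$. Let $S(\omega)$ be the supremum of $-\int_\T\sum p_i\log p_i$ over all $p_i\ge0$ with
\[
\sum p_i=1,\qquad\sum\sigma_ip_i=\omega,\qquad\int_\T p_i=\gamma_i.
\]
The Gibbs states are given by $p_i=e^{\alpha_i+\beta\sigma_i\psi}/\sum_je^{\alpha_j+\beta\sigma_j\psi}$.
\end{example}

In Appendix \ref{app} we check that equilibria of Gibbs form are regular in both theories.

\subsection{Main theorems}

\begin{theorem}\label{thm1}
Let $\bar\omega$ be a regular equilibrium of an entropy on $\T$, and let $a=\bar\omega^*$. Then $\bar\omega\in\mathcal M_a$, and $\mathcal M_a$ consists of at most two translational orbits. The state $\bar\omega$ is orbitally stable in $L^p$ for every $1<p<\infty$.
\end{theorem}

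The second theorem concerns Kelvin's problem itself, with no entropy. Let $X$ be the Banach space of mean-zero functions in $C^1(\bar I)$, and let
\[
\mathcal U=\{a\in X\mid a'<0\text{ on }\bar I\}.
\]
This is an open cone in $X$.

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] There is a set $\mathcal N\subset X$, covered by countably many Lipschitz hypersurfaces, with the following property. For every $a\in\mathcal U\setminus\mathcal N$, the set $\mathcal M_a$ consists of at most two translational orbits, and each of its elements is orbitally stable in $L^p$ for every $1<p<\infty$.
\item[(ii)] For each $1<p<\infty$ there is a dense $G_\delta$ set of profiles $a\in\mathcal A_p$ for which $\mathcal M_a$ consists of at most two translational orbits, and each of its elements is orbitally stable in $L^p$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\ell_1=\ell_2$, the proofs show more. In both theorems, $\mathcal M_a$ consists of the translates of a single state $\omega(x,y)$ and of its transpose $\omega(y,x)$. Thus on a square torus the energy maximizer of a generic rearrangement class is unique up to isometry. The bound two is attained, for instance, by first eigenstates with two different amplitudes.
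\end{remark}

\begin{remark}
Many of these states are far from any shear flow. A function of one variable satisfies $E(\omega)\le C_\T\|\omega\|_{L^1}^2$. Hence no maximizer is a shear flow if $V(a)>C_\T\|a\|_{L^1}^2$. This condition is open in $\mathcal A_p$ and holds for sufficiently concentrated profiles. It also holds in Example \ref{ex2} at large energy, since there $\|\omega\|_{L^1}\le2$.
\end{remark}

\subsection{Comments and outline of the proof}

Ellis, Haven and Turkington \cite{EHT} derived nonlinear stability of statistical equilibria from a nondegeneracy condition, and Bouchet \cite{Bo} compared the various variational problems involved. Nondegeneracy can fail on a torus even modulo translations. It already fails for some first eigenstates \cite{E,WWZ}, and the competition between shear flows and dipoles \cite{BS} is a further source of degeneracy. Our argument does not use the second variation. It has three steps.

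\begin{itemize}
\item[(1)] \emph{Symmetry.} After a translation, every maximizer is even in $x$ and $y$ and monotone in each variable on $Q$. Unless it is a shear flow, the critical points of its stream function in $Q$ are exactly the four corners. We use polarization in the standard way \cite{BrS,We}. For symmetry of minimizers of a mean field equation on rectangular tori, see \cite{LL}.

\item[(2)] \emph{Reduction to one equation.} Different maximizers in one class may solve different semilinear equations. In the two situations above we show that their stream functions are equimeasurable, so that they solve the same equation. For generic profiles this follows from the convexity of $V$ and a classical differentiability theorem.

\item[(3)] \emph{Uniqueness.} The distribution function of $\psi$ determines its four critical values, up to the order of the two saddle values. These values in turn determine $\psi$ (Theorem \ref{thmu}). This is the main new point, and it takes the place of the polynomial systems of Casimirs in \cite{WZ,W}. Its proof combines the sliding method and the maximum principle for small domains \cite{BN} with a planar argument on nodal domains.
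\end{itemize}

Stability then follows from the Burton-type criterion and the continuity argument of \cite{W}.

Three questions are not settled here. First, Step (1) uses the reflections of a rectangular torus. It cannot hold on all flat tori, because a first eigenstate on a hexagonal torus need not be even about any point. Second, Theorem \ref{thm2} does not decide the exceptional profiles, and says nothing about a prescribed profile such as that of a vortex patch. Third, we do not decide whether a state can be stable without translations, a problem raised in \cite{E,W}. We obtain this stronger stability only for even perturbations (Corollary \ref{coreven}).

Section \ref{sec2} contains the preliminary results. The main theorems are proved in Section \ref{sec3}, and Section \ref{sec4} gives two consequences concerning symmetry.

\section{Preliminaries}\label{sec2}

\subsection{A Burton-type stability criterion}

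We quote the following result from \cite[Section 2.3]{W}. It goes back to Burton \cite{B1,B2}.

\begin{proposition}\label{propb}
Let $a\in\mathcal A_p$. The set $\mathcal M_a$ is nonempty and compact in $L^p(\T)$. Every sequence $\omega_n\in\mathcal R_a$ with $E(\omega_n)\to V(a)$ has a subsequence converging in $L^p$ to an element of $\mathcal M_a$. For each $\varepsilon>0$ there is $\delta>0$ such that an admissible map which starts within $L^p$-distance $\delta$ of $\mathcal M_a$ stays within distance $\varepsilon$ of $\mathcal M_a$.
\end{proposition}

\begin{lemma}\label{lemfin}
If $\mathcal M_a$ is a finite union of translational orbits, then each $\bar\omega\in\mathcal M_a$ is orbitally stable in $L^p$.
\end{lemma}

\begin{proof}
The orbits are compact and disjoint, so their $\varepsilon$-neighborhoods are disjoint for small $\varepsilon$. By Proposition \ref{propb}, an admissible map starting close enough to $\bar\omega$ remains in the union of these neighborhoods. Being continuous, it remains in the one around $\mathcal O_{\bar\omega}$.
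\end{proof}

By Ryff's theorem \cite{Ry}, $\mathcal R_a$ is the set of functions $a\circ\sigma$, where $\sigma:\T\to I$ is measure preserving. We use this to define $V$ on all mean-zero functions in $L^p(I)$:
\begin{equation}\label{Vdef}
V(a)=\sup_\sigma E(a\circ\sigma).
\end{equation}
Since $\sqrt E$ is a norm bounded by $C\|\cdot\|_{L^p}$, so is $\sqrt V$. In particular $V$ is convex and continuous.

\begin{lemma}\label{lemusc}
If $a_n\to a$ in $\mathcal A_p$ and $\omega_n\in\mathcal M_{a_n}$, then a subsequence of $\omega_n$ converges in $L^p$ to an element of $\mathcal M_a$.
\end{lemma}

\begin{proof}
Write $\omega_n=a_n\circ\sigma_n$ and put $\omega_n'=a\circ\sigma_n\in\mathcal R_a$. Then $\|\omega_n-\omega_n'\|_{L^p}=\|a_n-a\|_{L^p}\to0$, so $E(\omega_n')=V(a_n)+o(1)\to V(a)$. Now apply Proposition \ref{propb}.
\end{proof}

\subsection{Symmetry of maximizers}

\begin{lemma}\label{lemsym}
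Let $a\ne0$ be a bounded profile and let $\omega\in\mathcal M_a$. After a translation, $\psi=\G\omega\in C^1(\T)$ is even in $x$ and in $y$, and
\begin{equation}\label{hopf}
-\psi_x\ge c_1\sin\frac{\pi x}{\ell_1},\qquad-\psi_y\ge c_2\sin\frac{\pi y}{\ell_2}\qquad\text{in }Q.
\end{equation}
Here $c_1,c_2\ge0$ are not both zero, $\psi$ is independent of $x$ if $c_1=0$, and $\psi$ is independent of $y$ if $c_2=0$. Moreover, $\mu(s)=|\{\psi>s\}|$ is H\"older continuous with exponent $1/2$, and
\begin{equation}\label{EL}
\omega=a(\mu(\psi))\quad\text{a.e. on }\T.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\R$ consider the reflection $r_t(x,y)=(2t-x,y)$, the cylinder $H_t=\{t<x<t+\ell_1\}\subset\T$, and the function $d_t=\sin(\pi(x-t)/\ell_1)$. Split $\omega=\omega_e+\omega_o$ into its even and odd parts with respect to $r_t$. The function $\G\omega_o$ vanishes on $\partial H_t$. Therefore
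\[
E(\omega)=E(\omega_e)+\int_{H_t}\int_{H_t}\Gamma(z,z')\,\omega_o(z)\,\omega_o(z')\,dz\,dz',
\]
where $\Gamma$ is the Dirichlet Green function of $H_t$. It satisfies
\begin{equation}\label{green}
\Gamma(z,z')\ge c_0\,d_t(z)\,d_t(z')
\end{equation}
with $c_0>0$ independent of $t$. Indeed, by separation of variables, the Dirichlet heat kernel of $H_t$ obeys such a lower bound at large times.

Replace $\omega_o$ by the odd function that equals $|\omega_o|$ on $H_t$. This only exchanges the values of $\omega$ at some pairs of mirror points, so the new function lies in $\mathcal R_a$. Its energy is strictly larger unless $\omega_o$ has one sign on $H_t$. Hence $\omega_o$ has one sign on $H_t$, for every $t$. This sign is that of
\[
g(t)=\int_\T\omega\,d_t=2\int_{H_t}\omega_o\,d_t,
\]
and $\omega=\omega\circ r_t$ if $g(t)=0$.

The function $g$ is a sinusoid in $t$. After a translation in $x$ we have $g(t)=-C\sin(\pi t/\ell_1)$ with $C\ge0$. Since $g(0)=0$, the function $\omega$ is even in $x$. If $C=0$, it is invariant under every $r_t$ and hence independent of $x$. If $C>0$ and $0<t<\ell_1$, then \eqref{green} gives
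\[
-\G\omega_o\ge\tfrac12c_0|g(t)|\,d_t\quad\text{in }H_t.
\]
Both sides vanish at $x=t$, where $\partial_x\G\omega_o=\psi_x$. Differentiating there yields the first inequality in \eqref{hopf} with $c_1>0$. The variable $y$ is treated in the same way. As $\omega\ne0$, the constants $c_1,c_2$ are not both zero.

Suppose that $c_1>0$; the case $c_2>0$ is the same. By \eqref{hopf}, each horizontal segment of $Q$ meets $\{s\le\psi\le s+\delta\}$ in an interval of length at most $C\sqrt\delta$. This proves the H\"older continuity of $\mu$.

In particular the level sets of $\psi$ are null, so $\sigma=\mu\circ\psi$ is measure preserving and $\psi=\psi^*\circ\sigma$. Put $\omega'=a\circ\sigma\in\mathcal R_a$. The Hardy--Littlewood inequality gives $\int_\T\psi\omega'=\int_I\psi^*a\ge\int_\T\psi\omega$. Thus
\[
E(\omega)\ge E(\omega')=E(\omega)+\int_\T\psi(\omega'-\omega)+E(\omega'-\omega)\ge E(\omega)+E(\omega'-\omega),
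\]
which forces $\omega'=\omega$.
\end{proof}

A function that is even in $x$ and $y$ and has the monotonicity properties stated in Lemma \ref{lemsym} will be called \emph{normalized}. It is \emph{cellular} if $c_1c_2>0$, and a \emph{shear} otherwise. A cellular $\psi$ has its maximum at $(0,0)$ and its minimum at $(\ell_1,\ell_2)$. Its two \emph{saddle values}
\[
s_1=\psi(\ell_1,0),\qquad s_2=\psi(0,\ell_2)
\]
lie strictly between $\min\psi$ and $\max\psi$.

\subsection{The distribution function of a normalized function}

\begin{lemma}\label{lemdens}
Let $\psi\in C^2(\T)$ be normalized, and let $\varrho=-\mu'$ be the density of its distribution on $(\min\psi,\max\psi)$.
\begin{itemize}
\item[(i)] If $\psi$ is a shear, then $\varrho(s)\to\infty$ as $s\to\max\psi$.
\item[(ii)] If $\psi$ is cellular, then
\begin{equation}\label{logb}
\varrho(s)\le C\big(1+\big|\log|s-s_1|\big|+\big|\log|s-s_2|\big|\big),
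\end{equation}
and $\varrho(s)\to\infty$ as $s\to s_1$ and as $s\to s_2$.
\end{itemize}
Consequently $\mu$ determines whether $\psi$ is a shear or cellular. In the cellular case it determines $\max\psi$, $\min\psi$ and the unordered pair $\{s_1,s_2\}$.
\end{lemma}

\begin{proof}
For a shear, $\varrho$ is a constant multiple of $1/|\nabla\psi|$, and $\nabla\psi$ vanishes where $\psi$ is maximal. This proves (i).

Let $\psi$ be cellular, and let $r$ be the distance to the nearest corner of $Q$. By evenness $\nabla\psi$ vanishes at the corners. Together with \eqref{hopf} and $\psi\in C^2$, this gives $|\nabla\psi|\asymp r$ in $Q$.

The boundary of $Q$ consists of two paths from $(0,0)$ to $(\ell_1,\ell_2)$, and $\psi$ is strictly decreasing along each. For $s\ne s_1,s_2$, the set $\gamma_s=\{\psi=s\}\cap Q$ is the graph of a decreasing function, with one endpoint on each path. Being monotone, $\gamma_s$ has length at most $4R$ inside any disk of radius $R$. The coarea formula gives
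\[
\varrho(s)=4\int_{\gamma_s}\frac{d\mathcal H^1}{|\nabla\psi|}\asymp\int_{\gamma_s}\frac{d\mathcal H^1}{r}.
\]

Near $(0,0)$ we have $\max\psi-\psi\asymp r^2$. The part of $\gamma_s$ near this corner therefore lies in a bounded number of dyadic annuli, and its contribution is bounded. The same holds near $(\ell_1,\ell_2)$. Near the corner with value $s_i$ we have $|\psi-s_i|\le Cr^2$, so $r\ge c|s-s_i|^{1/2}$ on $\gamma_s$. Summing over dyadic annuli gives \eqref{logb}.

As $s\to s_i$, one endpoint of $\gamma_s$ tends to the corner with value $s_i$. The other lies on the opposite path and stays away from that corner. Since $\int_0dr/r=\infty$, it follows that $\varrho(s)\to\infty$.
\end{proof}

\section{Proof}\label{sec3}

\subsection{The four critical values determine the solution}

\begin{theorem}\label{thmu}
Let $F$ be continuous and nondecreasing, and let $\psi_1,\psi_2\in C^2(\T)$ solve
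\[
-\Delta\psi=F(\psi).
\]
Assume that both are even in $x$ and $y$, and strictly decreasing in each variable on $Q$. Assume also that
\begin{equation}\label{W}
|F(\psi_1)-F(\psi_2)|\le W|\psi_1-\psi_2|\qquad\text{a.e., for some }W\in L^2(Q).
\end{equation}
If $\psi_1=\psi_2$ at the four corners of $Q$, then $\psi_1\equiv\psi_2$.
\end{theorem}

\begin{proof}
Put $w=\psi_1-\psi_2$. By a \emph{nodal domain} we mean a connected component of $\{z\in Q\mid w(z)\ne0\}$. It is relatively open in the closed rectangle $Q$ and contains no corner. If $D$ is a nodal domain, then $\bar D\setminus D$ is nonempty and $w=0$ there. We show that no nodal domain exists.

\smallskip
\emph{Step 1: there are only finitely many nodal domains.}
Let $D$ be a nodal domain with $|D|\le|Q|/2$. The function $v=w\mathbf 1_D$ is Lipschitz on $Q$ and vanishes on at least half of $Q$. The Poincar\'e--Sobolev inequality gives $\|v\|_{L^4}^2\le C\|\nabla v\|_{L^2}^2$. By evenness, the normal derivative of $w$ vanishes on $\partial Q$. Testing the equation for $w$ with $v$, we get
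\[
\|\nabla v\|_{L^2}^2=\int_D\big(F(\psi_1)-F(\psi_2)\big)w
\le\|W\|_{L^2(D)}\|v\|_{L^4}^2\le C\|W\|_{L^2(D)}\|\nabla v\|_{L^2}^2.
\]
Hence $\|W\|_{L^2(D)}\ge1/C$. The nodal domains are disjoint, so their number is finite.

\smallskip
\emph{Step 2: each nodal domain meets a vertical side and a horizontal side of $Q$.}
Suppose that $D$ meets neither vertical side. Exchanging $\psi_1$ and $\psi_2$ if necessary, we may assume that $w>0$ in $D$.

Given $(x,y)\in D$, move to the left until the first point $(x',y)\notin D$. Such a point exists because $D$ misses the side $x=0$, and $w(x',y)=0$. Therefore
\[
\psi_2(x,y)<\psi_1(x,y)<\psi_1(x',y)=\psi_2(x',y)\le\psi_2(0,y).
\]
It follows that for each $(x,y)\in\bar D$ there is a unique $\tau=\tau(x,y)\in[0,x]$ with
\begin{equation}\label{tau}
\psi_2(x-\tau,y)=\psi_1(x,y).
\end{equation}
We have $0<\tau<x$ in $D$ and $\tau=0$ on $\bar D\setminus D$. The map $(x,y)\mapsto(\psi_2(x,y),y)$ is a continuous injection of the compact set $Q$. Its inverse is continuous, and so is $\tau$.

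Let $t=\max_{\bar D}\tau>0$, and let $z_0=(x_0,y_0)$ be any point where $\tau=t$. Then $z_0\in D$ and $0<x_0-t<x_0<\ell_1$. Consider
\[
v(x,y)=\psi_2(x-t,y)-\psi_1(x,y)
\]
in a small disk of $\T$ centered at $z_0$. By \eqref{tau} and $\tau\le t$, we have $v\ge0$ in this disk. If $z_0$ lies on a horizontal side, we also use here that $v$ is even about that side. Since $F$ is nondecreasing,
\[
-\Delta v=F(\psi_2(x-t,y))-F(\psi_1(x,y))\ge0.
\]
As $v(z_0)=0$, the strong maximum principle gives $v\equiv0$ in the disk. Hence $\tau=t$ near $z_0$.

Thus $\{\tau=t\}$ is open and closed in the connected set $\bar D$. This contradicts $\tau=0$ on $\bar D\setminus D$. So $D$ meets a vertical side. Exchanging the roles of $x$ and $y$, we see that it also meets a horizontal side.

\smallskip
\emph{Step 3: one nodal domain produces infinitely many.}
Suppose that $D_1$ is a nodal domain, say with $w>0$ in $D_1$. By Step 2 it contains a simple polygonal arc $\gamma_1$ from a vertical side to a horizontal side, which meets $\partial Q$ only at its endpoints. Let $q$ be the corner shared by these two sides, and let $R_1$ be the component of $Q\setminus\gamma_1$ that contains $q$. The set $R_1$ meets $\partial Q$ only along the two segments from $q$ to the endpoints of $\gamma_1$.

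We claim that $w<0$ somewhere in $R_1$. Otherwise, by evenness, $w\ge0$ in a small disk of $\T$ around each point of $R_1$. In such a disk $-\Delta w=F(\psi_1)-F(\psi_2)\ge0$. By the strong maximum principle, $\{w=0\}\cap R_1$ is open and closed in $R_1$. This set contains $q$, so $w\equiv0$ in $R_1$. That is impossible, because $w>0$ on $\gamma_1\subset\bar R_1$.

Hence a nodal domain $D_2$ with $w<0$ meets $R_1$. It is disjoint from $\gamma_1$, so $D_2\subset R_1$. By Step 2 it contains an arc $\gamma_2$ of the same kind. The endpoints of $\gamma_2$ must lie on the two sides through $q$, so $\gamma_2$ cuts off a set $R_2\subset R_1$ containing $q$.

Repeating the argument with alternating signs, we obtain nodal domains $D_j$, arcs $\gamma_j\subset D_j$ and sets $R_1\supset R_2\supset\cdots$ such that
\[
D_{j+1}\subset R_j,\qquad\gamma_j\cap R_j=\emptyset.
\]
For $i>j$ the domain $D_i$ lies in $R_j$, whereas $D_j$ does not. So the $D_j$ are all distinct, which contradicts Step 1. Therefore $w\equiv0$.
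\end{proof}

\subsection{Finiteness of translational orbits within $\mathcal M_a$}

\begin{proposition}\label{propfin}
Let $a\ne0$ be a profile that is continuous on $\bar I$. Assume that the stream functions of all elements of $\mathcal M_a$ have the same distribution function $\mu$, and put $F=a\circ\mu$. If $a$ or $F$ is Lipschitz, then $\mathcal M_a$ consists of at most two translational orbits. If in addition $\ell_1=\ell_2$, any two elements of $\mathcal M_a$ agree up to a translation and possibly a transposition.
\end{proposition}

\begin{proof}
By Lemma \ref{lemsym}, each orbit in $\mathcal M_a$ contains an element whose stream function is normalized. By \eqref{EL}, all these stream functions solve $-\Delta\psi=F(\psi)$ with the same nondecreasing $F$. Under either hypothesis $F$ is H\"older continuous, so they belong to $C^2(\T)$ by Schauder theory. By Lemma \ref{lemdens}, they are either all shears or all cellular.

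In the first case, two of them that depend on the same variable are even, decreasing on a half period, and equimeasurable. They therefore coincide, and there are at most two.

In the second case, Lemma \ref{lemdens} shows that they have the same values at $(0,0)$ and at $(\ell_1,\ell_2)$. It also leaves at most two possibilities for the ordered pair $(s_1,s_2)$. By Theorem \ref{thmu}, each possibility is realized by at most one of them, provided that \eqref{W} holds.

Condition \eqref{W} is clear if $F$ is Lipschitz. If $a$ is Lipschitz, then $F$ is absolutely continuous and $|F'|\le C\varrho$. For $s\neq t$ in a bounded set,
\begin{equation}\label{avg}
\frac1{t-s}\int_s^t\big|\log|u|\big|\,du\le C\big(1+\big|\log|s|\big|\big).
\end{equation}
Indeed, if $|t-s|\le|s|/2$, then $|u|\asymp|s|$ on the interval of integration. Otherwise the average is at most $C(1+|\log|t-s||)$, and $|t-s|>|s|/2$. By \eqref{logb} and \eqref{avg}, condition \eqref{W} holds with
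\[
W=C\big(1+\big|\log|\psi_1-s_1|\big|+\big|\log|\psi_1-s_2|\big|\big).
\]
This function lies in $L^2(Q)$, by another application of \eqref{logb}.

Finally, if $\ell_1=\ell_2$, transposition preserves $\mathcal M_a$ and the class of normalized functions. It exchanges the two kinds of shears, and it exchanges $s_1$ with $s_2$. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We first show that
\begin{equation}\label{dual}
S(\omega)\ge S(\bar\omega)\quad\Longrightarrow\quad E(\omega)\le E(\bar\omega).
\end{equation}
Otherwise $E(t\omega)=E(\bar\omega)$ for some $t\in(0,1)$. Concavity then gives
\[
S(t\omega)\ge tS(\omega)+(1-t)S(0)>S(\bar\omega),
\]
which contradicts the definition of an equilibrium. Since $S$ is constant on $\mathcal R_a$, it follows from \eqref{dual} that $\bar\omega\in\mathcal M_a$.

Now take any $\omega\in\mathcal M_a$ and put $\psi=\G\omega$. Then $S(\omega)=S(\bar\omega)$ and $E(\omega)=E(\bar\omega)$. There is no $\eta\in\mathring L^\infty(\T)$ with
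\[
\int_\T h(\omega)\eta<0<\int_\T\psi\eta.
\]
Indeed, by \eqref{reg}, both $S(\omega+t\eta)$ and $E(\omega+t\eta)$ would exceed their values at $t=0$ for small $t>0$, contrary to \eqref{dual}. The functional $\eta\mapsto\int_\T h(\omega)\eta$ is nonzero on $\mathring L^\infty(\T)$, because $h(\omega)$ is not constant. Hence $\eta\mapsto\int_\T\psi\eta$ is a nonnegative multiple of it:
\begin{equation}\label{rel}
\psi=\theta\big(h(\omega)-\bar h\big),\qquad\theta\ge0,\qquad\bar h=\frac1{|\T|}\int_Ih(a).
\end{equation}
Multiplying by $\omega$ and integrating, we find
\[
2V(a)=\theta\int_Ia\,h(a).
\]
Thus $\theta$ is positive and is the same for all $\omega\in\mathcal M_a$.

By \eqref{rel}, all maximizers have $\psi^*=\theta(h(a)-\bar h)$, so their stream functions are equimeasurable. Moreover,
\[
\omega=h^{-1}(\bar h+\psi/\theta),
\]
and $h^{-1}$ is Lipschitz. Since $\psi$ is continuous on the connected space $\T$, the profile $a$ is continuous on $\bar I$. The function $F=a\circ\mu$ equals $h^{-1}(\bar h+\cdot/\theta)$ on the range of $\psi$ and is constant on either side of that range, so it is Lipschitz. Proposition \ref{propfin} and Lemma \ref{lemfin} complete the proof. \qed

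\subsection{Proof of Theorem \ref{thm2}}

(i) The function $V$ in \eqref{Vdef} is convex and continuous on the separable Banach space $X$. Let $\mathcal N$ be the set of points where it is not G\^ateaux differentiable. By Mazur's theorem $\mathcal N$ is meager \cite{Ph}. By Zaj\'{\i}\v{c}ek's theorem \cite{Z}, it can be covered by countably many Lipschitz hypersurfaces.

Let $a\in\mathcal U\setminus\mathcal N$, $\omega\in\mathcal M_a$ and $\psi=\G\omega$. By Lemma \ref{lemsym}, the measure-preserving map $\sigma=\mu\circ\psi$ satisfies $\omega=a\circ\sigma$ and $\psi=\psi^*\circ\sigma$. For every $b\in X$ we therefore have
\[
V(a+b)\ge E(\omega+b\circ\sigma)\ge E(\omega)+\int_\T\psi\,(b\circ\sigma)=V(a)+\int_I\psi^*b.
\]
So $\psi^*$ is a subgradient of $V$ at $a$, and it must represent the G\^ateaux derivative. Since $\psi^*$ has zero mean, this determines it. Thus the stream functions of all maximizers are equimeasurable. As $a$ is Lipschitz, Proposition \ref{propfin} and Lemma \ref{lemfin} give (i).

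(ii) Put $d(\omega,\omega')=\operatorname{dist}_{L^p}(\omega,\mathcal O_{\omega'})$. This is a continuous pseudometric, and it vanishes exactly when $\mathcal O_\omega=\mathcal O_{\omega'}$. Let $\mathcal G_n$ be the set of $a\in\mathcal A_p$ for which $\mathcal M_a$ is covered by two open $d$-balls of radius $1/n$.

By Lemma \ref{lemusc}, $\mathcal G_n$ is open in $\mathcal A_p$. By (i), it contains $\mathcal U\setminus\mathcal N$. This set is dense in $\mathcal U$ for the $C^1$ norm, and $\mathcal U$ is dense in $\mathcal A_p$. Baire's theorem shows that $\bigcap_n\mathcal G_n$ is a dense $G_\delta$ subset of $\mathcal A_p$.

Three distinct orbits cannot be covered by two balls of arbitrarily small radius. So for $a\in\bigcap_n\mathcal G_n$ the set $\mathcal M_a$ has at most two orbits, and Lemma \ref{lemfin} applies. When $\ell_1=\ell_2$, we run the same argument with one ball, measuring distance modulo translations and transposition. This gives uniqueness up to isometry. \qed

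\section{Two consequences for symmetry}\label{sec4}

In this section $\bar\omega$ is one of the maximizers in Theorem \ref{thm1} or Theorem \ref{thm2}(i), translated so that $\bar\psi=\G\bar\omega$ is normalized.

The Euler equation preserves the symmetry $\omega(-z)=\omega(z)$. Within this class no translation is needed.

\begin{corollary}\label{coreven}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $\zeta$ is admissible, $\zeta(t)(-z)=\zeta(t)(z)$ for all $t$, and $\|\zeta(0)-\bar\omega\|_{L^p}<\delta$, then $\|\zeta(t)-\bar\omega\|_{L^p}<\varepsilon$ for all $t\in\R$.
\end{corollary}

\begin{proof}
A translate of $\bar\psi$ can be invariant under $z\mapsto-z$ only if its set of maximum points is. Hence $\mathcal O_{\bar\omega}$ contains four even elements if $\bar\psi$ is cellular, and two if it is a shear. By compactness, an even function that is close enough to $\mathcal O_{\bar\omega}$ is close to one of these elements. Orbital stability and the continuity of $\zeta$ now give the claim.
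\end{proof}

The uniqueness theorem also rules out a breaking of the symmetry between positive and negative vorticity.

\begin{corollary}
If $\bar\omega$ and $-\bar\omega$ are equimeasurable, then
\[
\bar\omega(x+\ell_1,y+\ell_2)=-\bar\omega(x,y).
\]
\end{corollary}

\begin{proof}
The function $\tilde\psi(x,y)=-\bar\psi(x+\ell_1,y+\ell_2)$ is the normalized stream function of another maximizer in the same class. By Section \ref{sec3}, it is equimeasurable with $\bar\psi$. If $\bar\psi$ is a shear, the two functions depend on the same variable and so coincide.

If $\bar\psi$ is cellular with saddle values $(s_1,s_2)$, then $\tilde\psi$ has saddle values $(-s_2,-s_1)$. By Lemma \ref{lemdens} the two unordered pairs agree, which forces $s_1=-s_2$. The four corner values therefore agree, and $\tilde\psi=\bar\psi$ as in the proof of Proposition \ref{propfin}.
\end{proof}

\appendix

\section{Regularity of Gibbs states}\label{app}

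In Examples \ref{ex2} and \ref{ex3}, $S$ is the supremum of a concave functional under affine constraints, so it is concave. By Jensen's inequality, replacing the densities by their conditional expectations with respect to $\omega$ does not lower that functional. Hence $S(\omega)$ depends only on $\omega^*$. The same inequality shows that $S$ has its unique maximum at $0$. It remains to verify \eqref{reg} at an equilibrium $\bar\omega$ of Gibbs form.

\emph{Joyce--Montgomery states.} The product $n_+n_-$ is a positive constant $\kappa^2/4$. Therefore
\[
n_\pm=\frac\kappa2e^{\pm h(\bar\omega)},\qquad h(s)=\operatorname{arcsinh}(s/\kappa).
\]
For $\omega\in\mathcal R_{\bar\omega^*}$, define $n_\pm$ by the same formula with $\omega$ in place of $\bar\omega$. These densities satisfy the constraints for $\omega$. The tangent line inequality for $-n\log n$ shows that they are optimal and that
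\begin{equation}\label{super}
S(\omega+t\eta)\le S(\omega)-t\int_\T h(\omega)\eta\qquad\forall\,\eta\in\mathring L^\infty(\T).
\end{equation}
They are bounded away from zero, so $n_\pm\pm t\eta/2$ satisfy the constraints for $\omega+t\eta$ when $|t|$ is small. This gives the reverse inequality up to $O(t^2)$, and \eqref{reg} follows.

\emph{Miller--Robert--Sommeria states.} Put
\[
P_i(u)=\frac{e^{\alpha_i+\sigma_iu}}{\sum_je^{\alpha_j+\sigma_ju}},\qquad\Theta(u)=\sum_i\sigma_iP_i(u).
\]
The derivative $\Theta'$ is a variance, so it is positive and bounded. Since $\bar\omega=\Theta(\beta\bar\psi)$, the function $h=\Theta^{-1}$ is smooth near $J$, with derivative bounded below by a positive constant.

For $\omega\in\mathcal R_{\bar\omega^*}$, the functions $p_i=P_i(h(\omega))$ satisfy the constraints for $\omega$, and the tangent line inequality again gives \eqref{super}. Let $\bar\sigma$ be the arithmetic mean of the $\sigma_i$, and set
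\[
q_i=\frac{\sigma_i-\bar\sigma}{\sum_j(\sigma_j-\bar\sigma)^2}\,\eta.
\]
Then $\sum q_i=0$, $\sum\sigma_iq_i=\eta$ and $\int_\T q_i=0$. For small $|t|$, the functions $p_i+tq_i$ therefore satisfy the constraints for $\omega+t\eta$. They give the reverse of \eqref{super} up to $O(t^2)$, which proves \eqref{reg}.

\end{document}
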